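\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}_f}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The CR Yamabe equation on Sasakian manifolds]{Rigidity for the CR Yamabe equation on Sasakian manifolds with nonnegative Ricci curvature}
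\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, a complete Sasakian manifold with nonnegative Tanaka-Webster Ricci curvature which carries a positive solution of $-\Delta_bu=2n^2u^{(n+2)/n}$ is the Heisenberg group, and that the solution is a Jerison-Lee bubble. Nothing is assumed on the energy or the decay of the solution, or on the volume growth of the manifold. More generally, we classify the positive solutions of $-\Delta_bu=2n^2F(u)$ for every smooth $F$ such that $t^{-(n+2)/n}F(t)$ is nonincreasing.
\end{abstract}

\maketitle

\noindent{\it Key Words:} Sasakian manifolds, CR Yamabe equation, Liouville theorem, Jerison-Lee identity.

\smallskip
\noindent{\bf AMS subject classification:} 35J61, 32V20, 35B33, 35B53, 53C25

\section{Introduction}

Let $(M^{2n+1},\theta,J)$ be a complete Sasakian manifold with sub-Laplacian $\Delta_b$ and horizontal Tanaka-Webster Ricci tensor $\Ric_H$ (see Section \ref{prel} for the conventions). This paper is concerned with the \emph{CR Yamabe equation}
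\begin{equation}\label{crit}
-\Delta_bu=2n^2u^{\frac{n+2}{n}}\quad\text{in }M.
\end{equation}
On the Heisenberg group $\HH^n=\CC^n\times\RR$ it is solved by the \emph{Jerison-Lee bubbles}, that is, by the functions
\[
\mathcal U_\lambda(z,t)=\frac{\lambda^n}{\big|t+i|z|^2+i\lambda^2\big|^{n}},\qquad\lambda>0,
\]
and their left translates. Jerison and Lee \cite{JL} showed that there are no other positive solutions in $L^{(2n+2)/n}(\HH^n)$. Catino, Li, Monticelli and Roncoroni \cite{CLMR} removed the integrability assumption for $n=1$. For $n\geq2$ it was replaced by other conditions at infinity in \cite{CLMR,FV}, and it was recently removed by J. Li \cite{Li}, whose proof uses the conformal group of $\HH^n$. An independent proof by J.-H. Li, Y.-L. Liu and X.-N. Ma is reported in \cite{Li}, and an approach by moving spheres was proposed in \cite{Liu}. For subcritical powers, Ma and Ou \cite{MO} proved that there are no positive solutions on $\HH^n$.

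The Euclidean models of these results are the theorems of Gidas and Spruck \cite{GS} and of Caffarelli, Gidas and Spruck \cite{CGS}. Both are contained in a theorem of Li and Zhang \cite{LZ}, which allows any nonlinearity whose quotient by the critical power is nonincreasing. On a complete Riemannian manifold with nonnegative Ricci curvature, the existence of a positive solution of the critical equation forces the manifold to be Euclidean. This was proved in dimensions $3,4,5$ in \cite{CM,CFP}, and very recently in all dimensions by He, Sun and Wang \cite{HSW}.

The corresponding problem on Sasakian manifolds with $\Ric_H\geq0$ was studied by Catino, Monticelli, Roncoroni and Wang \cite{CMRW}, who solved it for $n=1$. For $n\geq2$ they proved that a positive solution of \eqref{crit} forces $M=\HH^n$ under three further hypotheses:
\[
\mathrm{Vol}\,B_R\leq CR^{2n+2},\qquad u\to0\ \text{ at infinity},\qquad \int_{B_R\setminus B_{R/2}}u^{\frac{2n+2}{n}}\leq CR^\sigma,
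\]
where $\sigma<2$ if $n=2$ and $\sigma=2$ if $n\geq3$. We remove all three.

\begin{theorem}\label{teo1}
Let $(M^{2n+1},\theta,J)$, $n\geq1$, be a complete Sasakian manifold with $\Ric_H\geq0$, and let $u$ be a nonnegative solution of \eqref{crit}. Then either $u\equiv0$, or $(M,\theta,J)$ is isomorphic to $\HH^n$ with its standard structure and $u$ is a Jerison-Lee bubble.
\end{theorem}

Here an isomorphism is a diffeomorphism preserving the contact form and the CR structure. Theorem \ref{teo1} is a special case of the following Sasakian version of the theorem of Li and Zhang.

\begin{theorem}\label{teo2}
Let $(M^{2n+1},\theta,J)$, $n\geq1$, be a complete Sasakian manifold with $\Ric_H\geq0$. Let $F:(0,\infty)\to\RR$ be a smooth function such that
\begin{equation}\label{mono}
t\mapsto t^{-\frac{n+2}{n}}F(t)\quad\text{is nonincreasing},
\end{equation}
and let $u$ be a nonconstant positive solution of
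\begin{equation}\label{gen}
-\Delta_bu=2n^2F(u)\quad\text{in }M.
\end{equation}
Then $(M,\theta,J)$ is isomorphic to $\HH^n$, and there is $\kappa>0$ such that $F(t)=\kappa t^{\frac{n+2}{n}}$ on the range of $u$ and $\kappa^{n/2}u$ is a Jerison-Lee bubble.
\end{theorem}

To our knowledge, Theorem \ref{teo2} is new even for $M=\HH^n$. The closest result is due to Zhao \cite{Z2} (see also \cite{Z1} for subcritical nonlinearities). He treats positive $C^1$ functions $F$ satisfying \eqref{mono}, assuming a positive lower bound on $tF'/F$, the decay of $u$ at infinity and, for $n\geq2$, volume and integral growth conditions like those above.

\begin{remark}
For $n\geq2$, the hypothesis $\Ric_H\geq0$ cannot be replaced by the positivity of the Tanaka-Webster scalar curvature. Consider a Sasakian circle bundle over the product of $\mathbb{CP}^{n-1}$ with a hyperbolic plane of curvature close to zero. It is complete and has positive constant scalar curvature. The equation $-\Delta u=2n^2u^{(n+2)/n}$ has a positive solution on the hyperbolic plane \cite{MS}, and its pullback solves \eqref{crit}.
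\end{remark}

We state two consequences. The second one was obtained in \cite{CMRW} under the volume growth assumption when $n\geq2$.

\begin{corollary}\label{cor}
Let $(M^{2n+1},\theta,J)$ be a complete noncompact Sasakian manifold with $\Ric_H\geq0$.
\begin{itemize}
\item[(i)] If $p<\frac{n+2}{n}$, the equation $-\Delta_bu=u^p$ has no positive solution.
\item[(ii)] If the infimum of the Folland-Stein-Sobolev quotient $\|\nabla u\|_{2}/\|u\|_{(2n+2)/n}$, taken over the nonzero $u\in L^{(2n+2)/n}(M)$ with horizontal gradient $\nabla u\in L^2(M)$, is attained, then $M$ is isomorphic to $\HH^n$.
\end{itemize}
\end{corollary}

As in \cite{CLMR,CMRW}, the proof starts from the Jerison-Lee identity. It provides a function $\cQ\geq0$, whose vanishing gives rigidity, and an inequality
\[
\int_M\cQ\,\eta^2\leq C\int_Mu^2P^2|\nabla\eta|^2,
\]
where $P$ is an auxiliary function which is constant for the bubbles. With a standard cut-off function $\eta$, the right-hand side involves the energy of $u$. One would like to bound it by $\cQ$ itself, as is done on $\HH^n$, by different means, in \cite{Li}. Such a bound fails at the points near which $u$ resembles a concentrated bubble. We show that these points are the only obstruction. By the weak Harnack inequality they are, at every scale, so sparse that no curve can stay close to them. This allows us to construct a cut-off function, depending on $u$, whose gradient vanishes at those points. The outcome is the estimate $\int_{B_R}\cQ=O(R^{-2})$ for every solution.

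Three further ingredients are needed. The volume growth condition turns out to follow from $\Ric_H\geq0$. A correction of the Jerison-Lee vector field, built from the primitive of $F$, has nonnegative divergence under \eqref{mono} alone. Finally, we deduce rigidity from $\cQ\equiv0$ without any information at infinity. None of the classification results quoted above is used.

\medskip
\noindent{\bf Organization of the paper.} Section \ref{prel} contains the notation, the comparison results and the differential identity. In Section \ref{int} we construct the cut-off functions and estimate the integral of $\cQ$. The results stated above are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prel}

\subsection{Notation}
We refer to \cite{Lee,BG} for pseudohermitian and Sasakian geometry. Manifolds are connected and without boundary. A Sasakian manifold $(M^{2n+1},\theta,J)$ is a strictly pseudoconvex pseudohermitian manifold with vanishing pseudohermitian torsion. Equivalently, the flow $\Phi_t$ of the Reeb field $T$ preserves $J$. On the horizontal distribution $\ker\theta$ we use the metric $\langle\cdot,\cdot\rangle=\frac12d\theta(\cdot,J\cdot)$. For $\tau>0$ we extend it to the Riemannian metric
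\[
\mathsf g_\tau=\langle\cdot,\cdot\rangle+\tau^{-2}\,\theta\otimes\theta,
\]
for which $T$ is orthogonal to $\ker\theta$. We say that $M$ is complete if $\mathsf g_1$, and hence every $\mathsf g_\tau$, is complete.

We denote by $d$ the Carnot-Carath\'eodory distance and by $B(x,r)$ its open balls, which are relatively compact if $M$ is complete. Integrals and volumes $|\cdot|$ refer to the Riemannian measure of $\mathsf g_1$, and $\varphi_B=\fint_B\varphi$ is the mean of $\varphi$ on $B$. The maps $\Phi_t$ preserve both $d$ and the measure.

Let $\{Z_\alpha\}$ be a local frame of $T^{1,0}$ with $\langle Z_\alpha,Z_{\bar\beta}\rangle=\delta_{\alpha\bar\beta}$. Subscripts denote Tanaka-Webster covariant derivatives, the index $0$ corresponds to $T$, and repeated indices are summed. For a real function $f$ with horizontal gradient $\nabla f$,
\[
|\partial f|^2=f_\alpha f_{\bar\alpha}=\tfrac12|\nabla f|^2,\qquad \Delta_bf=f_{\alpha\bar\alpha}+f_{\bar\alpha\alpha}=\operatorname{div}\nabla f .
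\]
Since the torsion vanishes, the commutation formulas of \cite{Lee} read
\begin{equation}\label{comm}
\begin{gathered}
f_{\alpha\beta}=f_{\beta\alpha},\qquad f_{\alpha\bar\beta}-f_{\bar\beta\alpha}=2i\delta_{\alpha\bar\beta}f_0,\qquad f_{0\alpha}=f_{\alpha0},\qquad f_{0\alpha\bar\beta}=f_{\alpha\bar\beta0},\\
f_{\alpha\bar\beta\bar\gamma}=f_{\alpha\bar\gamma\bar\beta},\qquad f_{\alpha\beta\bar\alpha}=f_{\alpha\bar\alpha\beta}+2if_{0\beta}+R_{\beta\bar\gamma}f_\gamma .
\end{gathered}
\end{equation}
The condition $\Ric_H\geq0$ means that the Hermitian matrix $(R_{\alpha\bar\beta})$ is nonnegative. The standard structure of $\HH^n$ is given by
\[
\Theta=dt+iz^\alpha d\bar z^\alpha-i\bar z^\alpha dz^\alpha,\qquad Z_\alpha=\partial_{z^\alpha}+i\bar z^\alpha\partial_t .
\]

Solutions are understood to be of class $C^2$. Positive solutions are then smooth, by subelliptic regularity. From now on $M$ is a complete Sasakian manifold with $\Ric_H\geq0$. The letters $c,C$ denote positive constants depending only on $n$; any other dependence is shown by a subscript.

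\subsection{Comparison results and applications}
We use two known results. The first is due to Baudoin, Bonnefont and Garofalo \cite{BBG}, and the second to Baudoin and Bonnefont \cite[Theorem 1.1]{BB}.

\begin{theorem}\label{known}
{\rm(1)} For every ball $B$ of radius $r$ and every smooth function $\varphi$,
\begin{equation}\label{poinc}
\fint_B|\varphi-\varphi_B|^2\leq Cr^2\fint_B|\nabla\varphi|^2 .
\end{equation}
{\rm(2)} If $d_1$ is the distance of $\mathsf g_1$, then $d\leq C\big(d_1+d_1^{1/2}\big)$.
\end{theorem}

Under a stronger curvature assumption, the volume of balls is compared with that in $\HH^n$ in \cite{LL}. We only need the correct exponent $2n+2$, and this can be obtained from the metrics $\mathsf g_\tau$.

\begin{proposition}\label{vol}
For all $x\in M$ and $0<r\leq R$,
\begin{equation}\label{BGr}
|B(x,R)|\leq CR^{2n+2},\qquad |B(x,R)|\leq C\Big(\frac Rr\Big)^{2n+2}|B(x,r)| .
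\end{equation}
\end{proposition}

\begin{proof}
By O'Neill's formulas (see \cite{BG}), the Ricci tensor of $\mathsf g_\tau$ satisfies, for horizontal $X$,
\[
\Ric_\tau(X,X)=\Ric_H(X,X)-2\tau^{-2}|X|^2,\qquad \Ric_\tau(X,T)=0,\qquad \Ric_\tau(T,T)>0.
\]
Take $\tau=R$, and let $B^*_r$ be the $\mathsf g_R$-ball with center $x$ and radius $r$. Then $\Ric_R\geq-2R^{-2}\mathsf g_R$, the Riemannian measure of $\mathsf g_R$ is $R^{-1}|\cdot|$, and $B(x,R)\subset B_R^*$. The Riemannian Bishop-Gromov theorem gives
\[
|B(x,R)|\leq|B^*_R|\leq CR\cdot R^{2n+1},\qquad |B_R^*|\leq C(R/r)^{2n+1}|B^*_r| .
\]

It remains to estimate $|B_r^*|$. Theorem \ref{known} (2) gives $d(x,\Phi_tx)\leq C$ for $|t|\leq1$. Applying this to the Sasakian structure $(r^{-2}\theta,J)$, we get $d(x,\Phi_tx)\leq Cr$ for $|t|\leq r^2$. Let $\gamma:[0,1]\to M$ start at $x$ and have $\mathsf g_R$-length less than $r$, and put $t(s)=\int_0^s\theta(\dot\gamma)$. Then $|t(1)|<rR$, and $s\mapsto\Phi_{-t(s)}(\gamma(s))$ is a horizontal curve of length less than $r$. Hence, for some $C_1=C_1(n)\geq1$,
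\[
B_r^*\subset\bigcup_{|t|<rR}\Phi_t\big(B(x,r)\big)\subset\bigcup_{j\in\mathbb Z,\ |j|\leq R/r}\Phi_{jr^2}\big(B(x,C_1r)\big).
\]
Thus $|B_r^*|\leq3(R/r)|B(x,C_1r)|$, and we conclude by replacing $r$ with $r/C_1$.
\end{proof}

In particular the measure is doubling. It is standard that \eqref{poinc} and the second inequality in \eqref{BGr} imply the local Sobolev inequality with exponent $\frac{2n+2}{n}$ and, by Moser's iteration, the Harnack and weak Harnack inequalities (see \cite{SC}, \cite[Section 5]{HK} and \cite[Chapter 8]{Bj}). We use them in the following form. Nonnegative solutions of $\Delta_b\varphi=0$ on $M$ are constant. If $\varphi\geq0$ and $\Delta_b\varphi\leq0$ on $M$, then for every ball $B$
\begin{equation}\label{wH}
\Big(\fint_B\varphi^\sigma\Big)^{1/\sigma}\leq C_\sigma\inf_B\varphi,\qquad 0<\sigma<\frac{n+1}{n}.
\end{equation}

In the rest of this section and in Section \ref{int}, $F$ and $u$ are as in Theorem \ref{teo2}. We set
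\[
u=e^{nf},\qquad \phi=\frac{F(u)}{u},\qquad m(x,r)=\inf_{B(x,r)}u,
\]
so that \eqref{gen} becomes
\begin{equation}\label{eqf}
-\Delta_bf=2n\big(|\partial f|^2+\phi\big).
\end{equation}
The function $m$ is continuous, and nonincreasing in $r$.

\begin{lemma}\label{apriori}
The following hold.
\begin{itemize}
\item[(i)] $F(u)\geq0$ on $M$, and $\fint_B(|\partial f|^2+\phi)\leq Cr^{-2}$ for every ball $B$ of radius $r$.
\item[(ii)] $F>0$ near $0$, and $m(x,r)=O(r^{-n})$ as $r\to\infty$ for every $x$. In particular $M$ is noncompact.
\item[(iii)] There is $C_0=C_0(n)$ such that the set $\Omega(x,r)=B(x,r)\cap\{u\leq C_0m(x,r)\}$ has measure at least $\frac12|B(x,r)|$, and $F(t)\leq Cr^{-2}t$ for $0<t\leq C_0m(x,r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta$ be a Lipschitz cut-off function with $\eta=1$ on $B(x,r)$, $\eta=0$ outside $B(x,2r)$ and $|\nabla\eta|\leq1/r$.

(i) Suppose $F(t_1)<0$ and let $y=(u-t_1)_+$. By \eqref{mono}, there is $a>0$ such that $\Delta_bu\geq ay^{(n+2)/n}$ where $y>0$. We multiply by $y^2\eta^{3n+2}$, integrate by parts, and use the inequalities of Young and H\"older:
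\[
I:=\int_My^{\frac{3n+2}{n}}\eta^{3n+2}\leq\frac{C_a}{r^2}\int_My^3\eta^{3n}\leq\frac{C_a}{r^2}\,I^{\frac{3n}{3n+2}}\,|B(x,2r)|^{\frac{2}{3n+2}} .
\]
By \eqref{BGr}, $I\leq C_ar^{-n}$, and letting $r\to\infty$ gives $u\leq t_1$. Since $\{F<0\}$ is open, it follows that $F(u)\geq0$. The integral estimate is now obtained by testing \eqref{eqf} with $\eta^2$.

(ii) Since $u$ is not constant, it is not harmonic, so $F(u(x_0))>0$ at some point $x_0$. By \eqref{mono}, there is $a>0$ such that $F(t)\geq at^{(n+2)/n}$ for $t\leq u(x_0)$. Also $u(x_0)>\inf u$, because $\Delta_bu(x_0)<0$. By \eqref{wH}, the mean of $u-\inf u$ on $B(x,r)$ tends to $0$ as $r\to\infty$. So for large $r$ we have $u\leq u(x_0)$, and hence $\phi\geq a\,m(x,r)^{2/n}$, on at least half of $B(x,r)$. Now (i) gives $a\,m(x,r)^{2/n}\leq Cr^{-2}$.

(iii) The first claim follows from \eqref{wH} with $\sigma=1$. By (i), there is then $y\in\Omega(x,r)$ with $\phi(y)\leq Cr^{-2}$. For $t=C_0m(x,r)$ we have $u(y)\leq t\leq C_0u(y)$, so \eqref{mono} gives $F(t)/t\leq C_0^{2/n}\phi(y)\leq Cr^{-2}$. By (ii), every smaller $t>0$ equals $C_0m(x,r')$ for some $r'\geq r$, and the same bound follows.
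\end{proof}

Since $u$ is superharmonic, \eqref{wH} and doubling imply that, for every $\Lambda\geq1$,
\begin{equation}\label{mdoub}
m(x,r)\leq C_\Lambda\,m(y,r')\qquad\text{if }\ d(x,y)\leq\Lambda r\ \text{ and }\ r'\leq\Lambda r .
\end{equation}
Indeed, $m(x,r)\leq u_{B(x,r)}\leq C_\Lambda u_{B(x,2\Lambda r)}\leq C_\Lambda m(x,2\Lambda r)$, and $B(y,r')\subset B(x,2\Lambda r)$.

\subsection{A differential identity and an integral inequality}
We introduce
\[
\chi=(n+2)\frac{F(u)}u-nF'(u),\qquad \psi=\frac{2n+2}{n\,u^2}\int_0^uF(t)\,dt-\frac{F(u)}{u}.
\]
The integral converges by Lemma \ref{apriori}. Condition \eqref{mono} gives $\chi\geq0$ and $\psi\geq0$. By \eqref{mono} and Lemma \ref{apriori} we also have
\begin{equation}\label{psi}
\phi\geq0\ \text{ and }\ \phi+\psi>0\ \text{ on }M,\qquad \psi\leq Cr^{-2}\ \text{ on }\Omega(x,r).
\end{equation}
Differentiation yields
\begin{equation}\label{dpsi}
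d\phi=(2\phi-\chi)\,df,\qquad d\psi=(\chi-2n\psi)\,df .
\end{equation}
For equation \eqref{crit} one has $\phi=e^{2f}$ and $\chi=\psi=0$. A reader interested only in Theorem \ref{teo1} may therefore drop all the terms containing $\chi$ or $\psi$.

Set
\[
g=|\partial f|^2+\phi-if_0,\qquad \hat g=g+\psi,\qquad S=\re\hat g>0 .
\]
Equation \eqref{eqf} is equivalent to $f_{\alpha\bar\alpha}=-ng$. The tensors of Jerison and Lee are
\begin{gather*}
D_{\alpha\beta}=f_{\alpha\beta}-2f_\alpha f_\beta,\qquad E_{\alpha\bar\beta}=f_{\alpha\bar\beta}+g\delta_{\alpha\bar\beta},\\
D_\alpha=D_{\alpha\beta}f_{\bar\beta},\qquad E_\alpha=E_{\alpha\bar\beta}f_\beta,\qquad G_\alpha=if_{0\alpha}+gf_\alpha .
\end{gather*}
The tensor $E_{\alpha\bar\beta}$ is Hermitian and trace-free. We also write
\begin{gather*}
A_\alpha=D_\alpha+E_\alpha,\qquad H_\alpha=2D_\alpha-2E_\alpha+3G_\alpha,\\
\cN=|D_{\alpha\beta}|^2+|E_{\alpha\bar\beta}|^2+R_{\alpha\bar\beta}f_{\bar\alpha}f_\beta ,
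\end{gather*}
and, for any tensor $X_\alpha$,
\[
[X]=X_\alpha f_{\bar\alpha},\qquad \dv X=e^{-2(n-1)f}\big(e^{2(n-1)f}X_\alpha\big)_{\bar\alpha}=X_{\alpha,\bar\alpha}+2(n-1)[X].
\]
Note that $[E]$ is real.

For the critical power, the next statement is the identity of Jerison and Lee \cite[formula (4.2)]{JL}; see \cite{W,CMRW} for the Sasakian case. The vector field without the terms in $\psi$ was used for other nonlinearities in \cite{Z1,Z2}, following \cite{MO}. The terms in $\psi$ are what allows us to do without a lower bound on $tF'/F$.

\begin{proposition}\label{JLid}
Let $Y_\alpha=S\big(A_\alpha-(2n-1)\psi f_\alpha\big)-if_0H_\alpha$ and $q=\re\dv Y$. Then
\begin{equation}\label{q}
\begin{split}
q={}&S\cN+|A_\alpha|^2+\re(G_{\bar\alpha}H_\alpha)+3n\chi f_0^2+\psi\re\big([H]-4n[A]\big)\\
&+(2n-1)\psi\Big((n+1)S|\partial f|^2+(2n+1)\psi|\partial f|^2+n\phi S\Big).
\end{split}
\end{equation}
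\end{proposition}

\begin{proof}
By definition, $(|\partial f|^2)_\alpha=A_\alpha+(2|\partial f|^2-\bar g)f_\alpha$ and $if_{0\alpha}=G_\alpha-gf_\alpha$. With \eqref{dpsi} this gives
\begin{equation}\label{dg}
\begin{aligned}
g_\alpha&=A_\alpha-G_\alpha+(2g-\chi)f_\alpha,&\qquad (\bar g)_\alpha&=A_\alpha+G_\alpha-\chi f_\alpha,\\
S_\alpha&=A_\alpha+(g-2n\psi)f_\alpha,& \re g_0&=2\im[G]+(2\re g-\chi)f_0 .
\end{aligned}
\end{equation}
From \eqref{comm} and $f_{\alpha\bar\alpha}=-ng$ we obtain
\begin{align*}
D_{\alpha\beta,\bar\alpha}&=-ng_\beta+2if_{0\beta}+R_{\beta\bar\gamma}f_\gamma+2ngf_\beta-2(E_\beta-gf_\beta)\\
&=-nD_\beta+(n+2)(G_\beta-E_\beta)+n\chi f_\beta+R_{\beta\bar\gamma}f_\gamma,\\
E_{\alpha\bar\beta,\bar\alpha}&=(1-n)g_{\bar\beta},\\
G_{\alpha,\bar\alpha}&=-ing_0+g_{\bar\alpha}f_\alpha-ng^2 .
\end{align*}
Since $D_{\alpha\beta}f_{\bar\beta\bar\alpha}=|D_{\alpha\beta}|^2+2[D]$ and $E_{\alpha\bar\beta}f_{\beta\bar\alpha}=|E_{\alpha\bar\beta}|^2$, it follows that
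\begin{align*}
\dv D&=|D_{\alpha\beta}|^2+R_{\alpha\bar\beta}f_{\bar\alpha}f_\beta+n[D]+(n+2)\big([G]-[E]\big)+n\chi|\partial f|^2,\\
\dv E&=|E_{\alpha\bar\beta}|^2+(n-1)\big([E]-\overline{[D]}-\overline{[G]}+\chi|\partial f|^2\big),\\
\im\dv G&=-\im\big([D]+3[G]\big)+n\chi f_0 .
\end{align*}
In terms of $\zeta=[H]-[A]=[D]-3[E]+3[G]$, these formulas give
\[
\re\dv A=\cN+\re\zeta+(2n-1)\chi|\partial f|^2,\qquad \im\dv H=-\im\zeta+3n\chi f_0 .
\]
We now use the product rule, \eqref{dpsi}, \eqref{dg} and $-if_{0\bar\alpha}=G_{\bar\alpha}-\bar gf_{\bar\alpha}$:
\begin{align*}
\re\dv(SA)={}&S\big(\cN+\re\zeta+(2n-1)\chi|\partial f|^2\big)+|A_\alpha|^2+\re\big((\bar g-2n\psi)[A]\big),\\
\re\dv(-if_0H)={}&-f_0\im\zeta+3n\chi f_0^2+\re(G_{\bar\alpha}H_\alpha)-\re\big(\bar g[H]\big),\\
\re\dv(\psi S\,\partial f)={}&\chi S|\partial f|^2+\psi\re[A]\\
&-\psi\big((n+1)S|\partial f|^2+(2n+1)\psi|\partial f|^2+n\phi S\big).
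\end{align*}
Add the first two equations and subtract $2n-1$ times the third. The terms in $\chi S|\partial f|^2$ cancel, and $S\re\zeta-f_0\im\zeta-\re(\bar g\zeta)=\psi\re\zeta$. This proves \eqref{q}.
\end{proof}

We define
\[
\cQ=e^{2(n-1)f}q,\qquad P=|\hat g|\,e^{-f}.
\]
Both functions are smooth, and $P>0$. For the critical power, $P^2$ is the function called $\Psi$ in \cite{CMRW}.

\begin{lemma}\label{coerc}
We have
\begin{gather}
q\geq(\phi+\psi)\cN+c\big(|D_\alpha|^2+|E_\alpha|^2+|G_\alpha|^2+\psi^2|\partial f|^2\big)\geq0,\label{qpos}\\
|\nabla\hat g|\leq C\big(\sqrt q+|\hat g||\nabla f|\big),\qquad u|\nabla P|\leq C\sqrt{\cQ}.\label{gradP}
\end{gather}
Moreover, for every compactly supported $\eta$ which is Lipschitz with respect to $d$,
\begin{equation}\label{cacc}
\int_M\cQ\,\eta^2\leq C\int_Mu^2P^2|\nabla\eta|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $S\cN=(\phi+\psi)\cN+|\partial f|^2\cN$. Since $\Ric_H\geq0$,
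\[
|\partial f|^2\cN\geq|D_\alpha|^2+|E_\alpha|^2=\tfrac12|A_\alpha|^2+\tfrac12|D_\alpha-E_\alpha|^2 .
\]
Expanding the squares shows that
\[
\tfrac12|D_\alpha-E_\alpha|^2+\re(G_{\bar\alpha}H_\alpha)=\tfrac19|H_\alpha|^2+\tfrac1{18}|D_\alpha-E_\alpha+6G_\alpha|^2 .
\]
As $S\geq\psi\geq0$, the second line of \eqref{q} is at least $(2n-1)(3n+2)\psi^2|\partial f|^2$. Dropping $3n\chi f_0^2$ and completing the squares, we find
\begin{align*}
q\geq{}&(\phi+\psi)\cN+\tfrac32\big|A_\alpha-\tfrac{4n}3\psi f_\alpha\big|^2+\tfrac19\big|H_\alpha+\tfrac92\psi f_\alpha\big|^2+\tfrac1{18}|D_\alpha-E_\alpha+6G_\alpha|^2\\
&+\Big((2n-1)(3n+2)-\tfrac83n^2-\tfrac94\Big)\psi^2|\partial f|^2 .
\end{align*}
The last coefficient equals $\frac{10}3n^2+n-\frac{17}4\geq\frac1{12}$. Since $D_\alpha,E_\alpha,G_\alpha$ are linear combinations of $A_\alpha$, $H_\alpha$ and $D_\alpha-E_\alpha+6G_\alpha$, we obtain \eqref{qpos}.

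By \eqref{dpsi} and \eqref{dg},
\begin{equation}\label{dghat}
\hat g_\alpha-2\hat gf_\alpha=A_\alpha-G_\alpha-(2n+2)\psi f_\alpha,\qquad (\bar{\hat g})_\alpha=A_\alpha+G_\alpha-2n\psi f_\alpha .
\end{equation}
Both right-hand sides are bounded by $C\sqrt q$. This gives \eqref{gradP}, because
\[
2(\log P)_\alpha=\frac{\hat g_\alpha-2\hat gf_\alpha}{\hat g}+\frac{(\bar{\hat g})_\alpha}{\bar{\hat g}} .
\]
Finally $|Y_\alpha|\leq C|\hat g|\sqrt q$, so an integration by parts yields
\[
\int_M\cQ\,\eta^2=-2\re\int_Me^{2(n-1)f}Y_\alpha\eta_{\bar\alpha}\,\eta\leq C\int_MuP\sqrt\cQ\,|\eta||\nabla\eta| .
\]
The Cauchy-Schwarz inequality gives \eqref{cacc}.
\end{proof}

\section{Integral estimates}\label{int}

The aim of this section is the following estimate.

\begin{proposition}\label{main}
For every $x\in M$ and $r>0$,
\[
\fint_{B(x,r)}\cQ\leq C\,r^{-6}\,m(x,r)^{2-\frac2n}.
\]
\end{proposition}

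We will use the notation
\[
v=u^{-\frac1{2n}}=e^{-f/2},\qquad V(x,r)=\sup_{B(x,r)}v=m(x,r)^{-\frac1{2n}},\qquad \rho=|\hat g|^{-1/2}=\frac{v}{\sqrt P}.
\]
For the bubble $\mathcal U_\lambda$, the function $\rho$ is comparable to $\lambda$ plus the distance from the origin. We have
\begin{equation}\label{v}
|\nabla v|^2\leq P,\qquad V(x,r)\leq C\,v_{B(x,r)} .
\end{equation}
The first inequality holds because $|\nabla v|^2=\frac12e^{-f}|\partial f|^2$. The second follows from Jensen's inequality $v_B\geq(u_B)^{-1/(2n)}$ and \eqref{wH}.

\begin{lemma}\label{ball}
For every ball $B=B(x,r)$,
\begin{align}
\fint_B|P-P_B|&\leq\frac{Cr}{m(x,r)}\Big(\fint_B\cQ\Big)^{1/2},\label{osc}\\
P_B&\leq\frac{CV(x,r)^2}{r^2}+\frac{Cr}{m(x,r)}\Big(\fint_B\cQ\Big)^{1/2}.\label{mean}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{osc} follows from \eqref{poinc} and \eqref{gradP}. To prove \eqref{mean}, let $h=\bar{\hat g}/(|\hat g|+r^{-2})$. Then $|h|\leq1$, and $|\nabla h|\leq C(r^2\sqrt q+|\nabla f|)$ by \eqref{gradP}. Moreover
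\[
\re(gh)=\frac{S\re g+f_0^2}{|\hat g|+r^{-2}}\geq0,\qquad \re(gh)\geq\hat gh-\psi\geq|\hat g|-r^{-2}-\psi .
\]
Let $\eta$ be a cut-off function with $\eta=1$ on $B(x,r/2)$, $\eta=0$ outside $B$ and $|\nabla\eta|\leq2/r$. By $f_{\alpha\bar\alpha}=-ng$ and Lemma \ref{apriori} (i),
\begin{align*}
n\int_M\re(gh)\,\eta=\re\int_Mf_\alpha(h\eta)_{\bar\alpha}&\leq C\int_B|\nabla f|\big(r^{-1}+|\nabla f|+r^2\sqrt q\big)\\
&\leq C|B|\Big(r^{-2}+r\Big(\fint_Bq\Big)^{1/2}\Big).
\end{align*}
The set $\Omega=\Omega(x,r/2)$ satisfies $|\Omega|\geq c|B|$, and $\psi\leq Cr^{-2}$ on it by \eqref{psi}. Therefore
\[
\fint_\Omega|\hat g|\leq Cr^{-2}+Cr\Big(\fint_Bq\Big)^{1/2}.
\]
On $B$ we have $P\leq V(x,r)^2|\hat g|$ and $V(x,r)^2\sqrt q=V(x,r)^2v^{2n-2}\sqrt\cQ\leq\sqrt\cQ/m(x,r)$. Hence $\fint_\Omega P$ is bounded by the right-hand side of \eqref{mean}. Since $P_B\leq\fint_\Omega P+C\fint_B|P-P_B|$, we conclude by \eqref{osc}.
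\end{proof}

We now fix a length $r_0>0$, on which no constant will depend, and define
\[
W(x)=\Big(\sum_{j\geq0}2^{-j}\fint_{B(x,2^{-j}r_0)}\cQ\Big)^{1/2}.
\]
This is a locally bounded Borel function, which serves as a fractional maximal function of $\cQ$. By doubling,
\begin{equation}\label{W1}
r\Big(\fint_{B(x,r)}\cQ\Big)^{1/2}\leq C\sqrt{rr_0}\;W(x)\qquad\text{for }0<r\leq r_0 .
\end{equation}
By doubling and Fubini's theorem,
\begin{equation}\label{W2}
\int_{\overline B(o,2R)}W^2\leq C\int_{B(o,3R)}\cQ\qquad\text{for }o\in M,\ R\geq r_0 .
\end{equation}
For $0<r\leq r_0$, we call the pair $(x,r)$ \emph{good} if
\begin{equation}\label{good}
K\sqrt{rr_0}\;W(x)\leq m(x,r)P(x),
\end{equation}
where $K=K(n)$ is fixed in the next lemma. If $(x,r)$ is good, then so is $(x,s)$ for every $s<r$. The lemma shows that, along good radii, $m(x,r)$ behaves as it does for a bubble. Its proof is a telescoping argument of the kind used in \cite{HK}.

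\begin{lemma}\label{profile}
If $K=K(n)$ is large enough, then for every good pair $(x,r)$
\begin{gather}
\tfrac12P(x)\leq P_{B(x,r)}\leq2P(x),\label{prof1}\\
c\sqrt{P(x)}\,\big(\rho(x)+r\big)\leq V(x,r)\leq C\sqrt{P(x)}\,\big(\rho(x)+r\big).\label{prof2}
\end{gather}
\end{lemma}

\begin{proof}
Let $B_j=B(x,2^{-j}r)$. By \eqref{osc}, \eqref{W1}, \eqref{good} and the monotonicity of $m$,
\[
|P_{B_{j+1}}-P_{B_j}|\leq C\fint_{B_j}|P-P_{B_j}|\leq\frac{C2^{-j/2}\sqrt{rr_0}\,W(x)}{m(x,r)}\leq\frac CK\,2^{-j/2}P(x).
\]
Since $P_{B_j}\to P(x)$, summing over $j$ gives \eqref{prof1} for $K$ large.

All the pairs $(x,2^{-j}r)$ are good. So \eqref{poinc}, \eqref{v} and \eqref{prof1} give $|v_{B_{j+1}}-v_{B_j}|\leq C2^{-j}r\sqrt{P(x)}$, and hence
\[
V(x,r)\leq Cv_{B_0}\leq C\big(v(x)+r\sqrt{P(x)}\big).
\]
As $v=\rho\sqrt P$, this is the upper bound in \eqref{prof2}. Next, by \eqref{prof1}, \eqref{mean}, \eqref{W1} and \eqref{good},
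\[
\tfrac12P(x)\leq\frac{CV(x,r)^2}{r^2}+\frac CK\,P(x).
\]
For $K$ large we get $V(x,r)\geq cr\sqrt{P(x)}$. Since also $V(x,r)\geq v(x)$, the lower bound follows.
\end{proof}

Let $L=L(n)\geq4$ be an integer, fixed in the next lemma, and let $r_k=L^{-k}r_0$ for $k\geq0$. We define
\begin{gather*}
k(x)=\min\{k\geq0:(x,r_k)\text{ is good}\},\\
\Sigma_k=\{x:(x,r_k)\text{ is good and }\rho(x)\leq r_{k+1}\},\qquad \Sigma=\bigcup_{k\geq0}\Sigma_k .
\end{gather*}
The function $k(\cdot)$ is locally bounded, because $W$ is locally bounded and $m(\cdot,r_0)P$ is positive and continuous. One should think of $\Sigma_k$ as the set where $u$, seen at scale $r_k$, has a concentrated bubble.

\begin{lemma}\label{sparse}
If $L=L(n)$ is large enough, the following hold for every $k\geq0$.
\begin{itemize}
\item[(a)] For every $z\in M$, a subset of $\Sigma_k\cap\overline B(z,r_k)$ whose points have mutual distances at least $2r_{k+1}$ has at most $L/8$ elements.
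\item[(b)] If $x\notin\Sigma$, $y\in\Sigma_k$ and $d(x,y)\leq2r_k$, then $k(x)\geq k-1$.
\end{itemize}
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $L$.

(a) Let $y_1,\dots,y_\ell$ be such points. By \eqref{prof2} at the radii $r_{k+1}$ and $r_k$,
\[
V(y_i,r_{k+1})\leq C\sqrt{P(y_i)}\;r_{k+1}\leq\frac CL\,V(y_i,r_k)\leq\frac CL\,V(z,2r_k).
\]
Thus $u\geq cL^{2n}m(z,2r_k)$ on each of the balls $B(y_i,r_{k+1})$. These balls are disjoint and contained in $B(z,2r_k)$. By \eqref{BGr}, each has measure at least $cL^{-2n-2}|B(z,2r_k)|$. We apply \eqref{wH} on $B(z,2r_k)$ with $\sigma=1+\frac3{4n}$ and obtain
\[
\ell\,L^{-2n-2}\,L^{2n+\frac32}\leq C.
\]
So $\ell\leq C\sqrt L\leq L/8$ for $L$ large.

(b) Suppose that $k(x)\leq k-2$. Then $k\geq2$, and the pairs $(x,r_{k-2})$ and $(x,3r_k)$ are good. By \eqref{prof1} and doubling,
\[
P(y)\leq2P_{B(y,r_k)}\leq CP_{B(x,3r_k)}\leq CP(x).
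\]
By \eqref{mdoub} and \eqref{prof2},
\[
v(x)\leq V(y,3r_k)\leq CV(y,r_k)\leq C\sqrt{P(y)}\;r_k\leq C\sqrt{P(x)}\;r_k .
\]
Hence $\rho(x)\leq Cr_k\leq r_{k-1}$ for $L$ large. This means that $x\in\Sigma_{k-2}$, a contradiction.
\end{proof}

The gradient of our cut-off function will be bounded by a multiple of the locally bounded Borel function
\[
\omega(x)=\begin{cases}2^{k(x)}&\text{if }x\notin\Sigma,\\ 0&\text{if }x\in\Sigma.\end{cases}
\]
The next two lemmas show that $\omega$ is small enough to be used in \eqref{cacc}, and that it still gives a definite length to every curve with distant endpoints.

\begin{lemma}\label{weight}
For every $x\in M$,
\[
\omega(x)\,u(x)P(x)\leq Cr_0W(x)+Cr_0^{-2}\,m(x,r_0)^{1-\frac1n}.
\]
\end{lemma}

\begin{proof}
Let $x\notin\Sigma$ and $k=k(x)$. The pair $(x,r_k)$ is good and $x\notin\Sigma_k$, so $\rho(x)>r_k/L$. By \eqref{prof2} we get $V(x,r_k)\leq Cv(x)$, that is, $u(x)\leq Cm(x,r_k)$.

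If $k=0$, then
\[
u(x)P(x)=u(x)^{1-\frac1n}\rho(x)^{-2}\leq Cr_0^{-2}m(x,r_0)^{1-\frac1n}.
\]
If $k\geq1$, the pair $(x,r_{k-1})$ is not good. Using \eqref{mdoub} and $L\geq4$, we find
\[
u(x)P(x)\leq Cm(x,r_{k-1})P(x)\leq C\sqrt{r_{k-1}r_0}\;W(x)\leq C2^{-k}r_0W(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{length}
If $\Gamma$ is a horizontal Lipschitz curve whose endpoints are at distance at least $r_0$, then $\int_\Gamma\omega\,ds\geq r_0/4$.
\end{lemma}

\begin{proof}
Call a subarc $\gamma$ of $\Gamma$, with initial point $z$, a \emph{$k$-arc} if it lies in $\overline B(z,r_k)$, ends at distance $r_k$ from $z$, and does not meet $\Sigma_j$ for any $j<k$. Call it \emph{marked} if it meets $\Sigma_k$.

\emph{Step 1: subdivision.} Let $\gamma$ be a $k$-arc. For $0\leq i\leq L$, let $t_i$ be the first time at which $d(z,\gamma(t))=ir_{k+1}$. For $0\leq i<L$, let $\gamma_i$ be the subarc which starts at time $t_i$ and stops when it first reaches distance $r_{k+1}$ from $\gamma(t_i)$. It stops no later than $t_{i+1}$, so the parameter intervals of the $\gamma_i$ do not overlap.

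On $\gamma_i$ the distance from $z$ lies between $(i-1)r_{k+1}$ and $(i+1)r_{k+1}$. So distinct arcs whose indices are congruent modulo $4$ are at distance at least $2r_{k+1}$ from each other. By Lemma \ref{sparse} (a), at most $L/2$ of the $\gamma_i$ meet $\Sigma_k$. The remaining ones are $(k+1)$-arcs, which we call the children of $\gamma$. Thus $\gamma$ has $L$ children if it is not marked, and at least $L/2$ children if it is marked.

\emph{Step 2: summation.} An initial piece of $\Gamma$ is a $0$-arc. Give it the mass $r_0$, and recursively divide the mass of each arc equally among its children. The masses in each generation add up to $r_0$. An arc $\gamma$ of generation $k$ has mass at most $2^br_k$, where $b$ is the number of its marked ancestors, of generations $0,\dots,k-1$.

Choose $k$ so large that $r_{k+1}<\min_\Gamma\rho$. Then $\Gamma$ does not meet $\Sigma_j$ for $j\geq k$, so an arc $\gamma$ of generation $k$ does not meet $\Sigma$. We claim that $\omega\geq2^{b-2}$ on $\gamma$. This is clear if $b=0$. If $b\geq1$, then $\gamma$ has a marked ancestor of some generation $j\geq b-1$. That ancestor contains $\gamma$, meets $\Sigma_j$ and has diameter at most $2r_j$. By Lemma \ref{sparse} (b), $k(x)\geq j-1\geq b-2$ on $\gamma$, as claimed.

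Since $\gamma$ has length at least $r_k$, the integral $\int_\gamma\omega\,ds$ is at least a quarter of its mass. We conclude by summing over the arcs of generation $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $o\in M$ and $R>0$. We use the construction above with $r_0=R/N$, where $N\geq1$ is an integer to be chosen. As in the classical comparison between modulus and capacity (see \cite{HeK}), we define
\[
\eta(x)=\min\Big\{1,\ \frac4R\inf_\Gamma\int_\Gamma\omega\,ds\Big\},
\]
where $\Gamma$ runs over the horizontal curves joining $x$ to the nonempty set $M\setminus B(o,2R)$. Then $\eta=0$ outside $B(o,2R)$. If $x\in B(o,R)$, every such curve contains $N$ nonoverlapping subarcs whose endpoints are at distance at least $r_0$. So $\eta(x)=1$ by Lemma \ref{length}.

For every horizontal curve $\gamma$ from $x$ to $y$ we have $|\eta(x)-\eta(y)|\leq\frac4R\int_\gamma\omega\,ds$. Since $\omega$ is locally bounded, $\eta$ is Lipschitz. Differentiating along the integral curves of horizontal vector fields gives $|\nabla\eta|\leq4\omega/R$ almost everywhere (see \cite[Section 11]{HK}). By \eqref{cacc}, Lemma \ref{weight}, \eqref{W2} and \eqref{mdoub},
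\begin{equation}\label{almost}
\begin{split}
\int_{B(o,R)}\cQ&\leq\frac C{R^2}\int_{\overline B(o,2R)}\Big(r_0^2W^2+r_0^{-4}m(\cdot,r_0)^{2-\frac2n}\Big)\\
&\leq\frac C{N^2}\int_{B(o,3R)}\cQ+C_N\,R^{-6}\,m(o,R)^{2-\frac2n}\,|B(o,R)| .
\end{split}
\end{equation}

Since this holds for all balls, the first term on the right can be absorbed by a covering argument, as in \cite{Si}. Set
\[
\cI(x,r)=r^6\,m(x,r)^{\frac2n-2}\fint_{B(x,r)}\cQ .
\]
The ball $B(x,3r)$ is covered by at most $C$ balls $B(y,r/2)$ with $y\in B(x,3r)$. By doubling and \eqref{mdoub}, inequality \eqref{almost} gives
\[
\cI(x,r)\leq\frac C{N^2}\sup_{y\in B(x,3r)}\cI(y,r/2)+C_N .
\]
Fix $N=N(n)$ so that $C/N^2\leq1/2$. Iterating $j$ times, we obtain
\[
\cI(x,r)\leq2^{-j}\sup_{y\in B(x,6r)}\cI(y,2^{-j}r)+2C_N .
\]
The supremum is bounded independently of $j$, because $\cQ$ and $1/u$ are bounded on $B(x,7r)$. Letting $j\to\infty$ completes the proof.
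\end{proof}

\section{Proof of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{teo2}}
Fix $o\in M$. By Proposition \ref{main}, Proposition \ref{vol} and Lemma \ref{apriori} (ii),
\[
\int_{B(o,R)}\cQ\leq CR^{2n-4}\,m(o,R)^{2-\frac2n}=O(R^{-2})\qquad\text{as }R\to\infty .
\]
Hence $\cQ\equiv0$. By \eqref{psi} and \eqref{qpos},
\[
D_{\alpha\beta}=0,\qquad E_{\alpha\bar\beta}=0,\qquad G_\alpha=0,\qquad \psi f_\alpha=0 .
\]

\emph{The nonlinearity.} Suppose that $\psi(x)>0$ at some point. Since $\psi$ is a function of $u$, it is positive near the level set $\{u=u(x)\}$. There $\nabla u=0$, so $u$ is locally constant. The level set is then open and closed, which is impossible because $u$ is not constant. Thus $\psi\equiv0$, that is,
\[
tF(t)=\frac{2n+2}{n}\int_0^tF\qquad\text{for every $t$ in the range of $u$}.
\]
It follows that $F(t)=\kappa t^{(n+2)/n}$ on this range, with $\kappa>0$.

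\emph{The manifold.} We now have $g=\hat g$ and $\re g>0$, and \eqref{dghat} reads $g_\alpha=2gf_\alpha$, $g_{\bar\alpha}=0$. The function $w=1/g$ therefore satisfies
\begin{equation}\label{w}
w_{\bar\alpha}=0,\quad w_\alpha=-2wf_\alpha,\quad w_{\alpha\beta}=-2wD_{\alpha\beta}=0,\quad w_{\alpha\bar\beta}=-2wf_{\alpha\bar\beta}=2\delta_{\alpha\bar\beta}.
\end{equation}
Since $w_{\bar\beta\alpha}=0$, the commutation formulas give $w_0=-i$. Write $w=h-it$, with $h$ and $t$ real. Then $h>0$ and
\begin{equation}\label{ht}
h_0=0,\qquad t_0=1,\qquad t_\alpha=ih_\alpha,\qquad h_{\alpha\beta}=0,\qquad h_{\alpha\bar\beta}=\delta_{\alpha\bar\beta}.
\end{equation}

The Reeb flow is complete and $t\circ\Phi_s=t+s$. So the flow identifies $M$ with $M_0\times\RR$, where $M_0=\{t=0\}$, the second coordinate is $t$, and $T=\partial_t$. As $M$ is Sasakian, $J$ and $\langle\cdot,\cdot\rangle$ descend to a K\"ahler structure on the orbit space $M_0$, whose Levi-Civita connection is induced by the Tanaka-Webster connection. The projection $(M,\mathsf g_1)\to M_0$ is a Riemannian submersion, so $M_0$ is complete.

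By \eqref{ht}, $h$ is a function on $M_0$ whose Hessian equals the metric. By Tashiro's theorem \cite{T}, a complete connected manifold carrying such a function is Euclidean, and $h-\min h$ is half the squared distance from a point. Since $J$ is parallel, we can identify $M_0$ with $\CC^n$ in such a way that
\[
\langle\partial_{z^\alpha},\partial_{\bar z^\beta}\rangle=\delta_{\alpha\bar\beta},\qquad h=|z|^2+\lambda^2\quad\text{for some }\lambda>0 .
\]
The relations $t_0=1$ and $t_\alpha=ih_\alpha$ now say that $dt=\theta+i\bar z^\alpha dz^\alpha-iz^\alpha d\bar z^\alpha$, that is, $\theta=\Theta$. The CR structure of $M$ is the horizontal lift of the complex structure of $\CC^n$, so it is the standard one. Thus $M=\HH^n$.

\emph{The solution.} By \eqref{w}, $h_\alpha=\frac12w_\alpha=-wf_\alpha$. Therefore
\[
\kappa u^{\frac2n}=\phi=\re g-|\partial f|^2=\frac{h-|\partial h|^2}{|w|^2}=\frac{\lambda^2}{\big|t+i|z|^2+i\lambda^2\big|^2},
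\]
which means that $\kappa^{n/2}u=\mathcal U_\lambda$. \qed

\subsection{Proof of Theorem \ref{teo1}}
By Bony's strong maximum principle \cite{Bo}, either $u\equiv0$ or $u>0$. A positive solution of \eqref{crit} is not constant, so Theorem \ref{teo2} applies with $F(t)=t^{(n+2)/n}$, and $\kappa=1$. \qed

\subsection{Proof of Corollary \ref{cor}}
(i) The function $F(t)=t^p/(2n^2)$ satisfies \eqref{mono} and has no zeros. It does not agree with a multiple of $t^{(n+2)/n}$ on any interval. So the claim follows from Theorem \ref{teo2}.

(ii) If $u$ is a minimizer, then so is $|u|$. We may thus assume that $u\geq0$ is a weak solution of $-\Delta_bu=\mu u^{(n+2)/n}$ for some $\mu\geq0$. By the local regularity theory in \cite{JL0}, $u$ is smooth and positive. Since $M$ is unbounded and doubling, it has infinite volume, so $u\in L^{(2n+2)/n}(M)$ is not constant. Theorem \ref{teo2} then gives $M=\HH^n$. \qed

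\end{document}
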